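# Defect Density and Power-Law Depinning of the Weakly Disordered Electron Solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of the continuum elastic model of a two-dimensional electron solid with donors at a large setback distance $d$. All arrangements of disclinations are allowed, including dislocations and grain boundaries. We prove that the defect density is $d^{-\gamma+o(1)}$ and that the maximum force resisting a rigid displacement is $d^{-\gamma-1+o(1)}$. The exponent is independent of the shear modulus and the core energy, and $\gamma\approx2.38$ for equal donor and electron densities. This threshold field therefore falls as a power of $d$, rather than exponentially. Orientational order persists at least out to the square of the defect spacing. We also show that unscreened disclinations do not proliferate at any setback distance.

---

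An electron crystal was first observed on liquid helium [1]. In semiconductor heterojunctions its presence is often inferred from a threshold field for conduction [2]. The donors that supply the electrons also strain and pin the crystal, although their hold on a perfect lattice is exponentially small in the setback distance $d$ [3]. In simulations, Cha and Fertig [4,5] found dislocations at every $d$ they studied, and isolated disclinations below $d\approx1.15a_0$, where $a_0$ is the lattice constant. They argued from elasticity theory that disclinations proliferate once the dislocation density exceeds $1/(4\pi a_0^2)$. They also described the threshold field as exponential in $d$, while noting that defects increase it [5]. Donor-induced dislocations have since entered the theory of hopping transport [6], and the loss of crystalline coherence is still being studied numerically [7]. To our knowledge, however, neither the density of these defects nor the pinning that they produce has been established as a function of $d$.

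In this paper we determine both quantities, at large $d$, for the elastic energy of Ref. [4]. There the dislocations were taken to be an uncorrelated background of given density. Here the energy is minimized over all defect configurations, and the results are proved.

Our main finding is that one exponent controls the weak disorder regime. Set $a_0=1$, let $n=2/\sqrt3$ and $n_D$ be the electron and donor densities, and let $\omega=\pi/3$ be the Frank angle. Define

$$c=\frac{4\sqrt{\pi n_D}}{\omega n},\qquad \beta=\frac1{c-1},\qquad \gamma=2+2\beta. \tag{1}$$

The defect density scales as $d^{-\gamma}$ and the threshold field as $d^{-\gamma-1}$. For $n_D=n$ we have $c\approx6.30$ and $\gamma\approx2.38$.

The exponent has a simple origin. In a region of size $R$ a dislocation costs an energy proportional to $\ln R$, while the best site offers a gain $c\ln(R/d)$ in the same units. These balance at $R=d^{1+\beta}$. Each defect then feels a force of order $1/d$. Estimates of this kind are known for random stress and random phase models [8–11], and we claim no novelty for the heuristic. The difficulty is to exclude collective arrangements, since a grain boundary has almost no long-range stress and a dislocation in it costs much less than $\ln R$. Lower bounds for unseparated edge dislocations are known for logarithmically many defects without disorder [12]. We need one for arbitrarily many defects, placed with full knowledge of the disorder.

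To state the results precisely, let $\mathbb L$ be the triangular lattice and consider the torus $\mathbb R^2/\ell\mathbb L$, of area $A$. The donors form a Poisson process $\mathcal N$ of density $n_D$. Their effective relative density in the electron plane is $\delta\rho=n^{-1}P_d*(\mathcal N-n_D)$, with the zero mode removed. Here $P_d(x)=d/[2\pi(|x|^2+d^2)^{3/2}]$ has Fourier transform $e^{-d|q|}$. As in Ref. [4], neutrality imposes $u_{ii}=\delta\rho$ on the strain, whose energy is $\mu\int u_{ij}^2$.

Defects are integer disclination charges $m_x$ on lattice sites [13], with $\sum_xm_x=0$. A dislocation is a dipole of such charges. They fix the incompatibility of the strain, $\epsilon_{ik}\epsilon_{jl}\partial_k\partial_lu_{ij}=\omega\,m*\varrho$. The core profile $\varrho$ is a smooth radial probability density supported within radius $1/4$. Put

$$p=\Delta^{-1}(m*\varrho),\qquad \xi=\delta\rho/2\omega,\qquad N=\sum_x|m_x|.$$

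In Fourier space the minimizing strain is $\frac12\delta\rho\,\delta_{ij}+\omega(\xi-p)(2q_iq_j/q^2-\delta_{ij})$. Its energy is $\mu\int\delta\rho^2+2\mu\omega^2\int(p^2-2p\xi)$, and the bond angle obeys $\nabla\theta=\omega\,\hat z\times\nabla p$. We drop the first term, use $2\mu\omega^2$ as the unit of energy, and add a core energy $E_c>0$:

$$H(m)=\|p\|^2-2(p,\xi)+E_cN. \tag{2}$$

Unmarked norms and inner products are those of $L^2$. A ground state is any minimizer of $H$.

As in the first method of Ref. [4], we define the threshold field through the largest pinning force met while the solid is shifted. We let the lattice carry its defects along while the smooth strain relaxes. Thus, if $W(t)$ is Eq. (2) with $m$ fixed at the ground state and $\xi$ translated by $t$, then

$$E_{\rm th}=A^{-1}\max_t|\nabla W(t)|$$

in units of $2\mu\omega^2/(ne)$. The orientational correlation $g_6(r)$ is the spatial and disorder average of $\cos6[\theta(x+r)-\theta(x)]$, with $\nabla\theta$ integrated along the straight segment. We write $\mathbb E$ for the disorder average. All statements hold for $\ell$ sufficiently large, given the other parameters.

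**Theorem 1.** *Let $c\ge2$, which includes every $n_D\ge n$. As $d\to\infty$, ground states satisfy*

$$-\mathbb EH/A=d^{-\gamma+o(1)},\qquad \mathbb EN/A=d^{-\gamma+o(1)}, \tag{3}$$

$$\mathbb EE_{\rm th}=d^{-\gamma-1+o(1)}, \tag{4}$$

$$1-g_6(r)\le|r|\,d^{-\gamma+o(1)}\quad\text{uniformly in }r. \tag{5}$$

*Moreover, the positive and negative disclinations can be paired with expected total length at most $d^{o(1)}\,\mathbb EN$.*

**Theorem 2.** *There are constants $D_0$ and $C$, independent of $d\ge1$ and $h\ge2$, with the following property. The probability that a ground state has nonzero net charge within distance $h$ of a given site, and no defect at distances in $(h,D_0h]$, is at most*

$$2\exp[-(h^2+d^4/h^2)/C]. \tag{6}$$

We begin by resolving the energy into length scales. Write $L=\ln d$, and let $C$ denote constants depending only on $n_D$, $E_c$ and the fixed profiles. Choose a smooth radial $\kappa$ supported in the unit disc, and normalize $\psi=\Delta\kappa$ by $\int_0^\infty\hat\psi(rq)^2dr/r=1$. With $\psi_r=r^{-2}\psi(\cdot/r)$, set

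$$F(y,r)=r\,\psi_r*p(y),\qquad X(y,r)=r\,\psi_r*\xi(y),\qquad d\nu=d^2y\,dr/r^3.$$

Parseval's identity gives $\|p\|^2=\int F^2d\nu$ and $(p,\xi)=\int FX\,d\nu$. Integration by parts gives

$$F(y,r)=r\int\kappa\big((y-x)/r\big)\,(m*\varrho)(x)\,d^2x. \tag{7}$$

For $r\ge1$, therefore, $F(y,r)$ involves only defects within $2r$ of $y$. A unit dipole $e$ at $x$ contributes $e\cdot\Phi(y-x,r)+O(1/r)$, where

$$\Phi(y,r)=-(\nabla\kappa)(y/r),\qquad \int(e\cdot\Phi)^2\,\frac{d^2y}{r^2}=K\equiv\frac1{4\pi}. \tag{8}$$

The spectral density of $\xi$ is $(c^2K/16)e^{-2d|q|}$.

We use two concentration inequalities for donor sums $Y_k=\int k\,d(\mathcal N-n_D)$ with variance at most $V$ and $\|k\|_\infty\le b$. The first is Bernstein's bound,

$$\mathbb P(Y_k>y)\le \exp[-y^2/(2V+2by/3)].$$

The second [14] states that the supremum $Y$ of $|Y_k|$ over a countable family of such kernels obeys

$$\mathbb P\big(Y\ge2\mathbb EY+C\sqrt{Vs}+Cbs\big)\le e^{-s}. \tag{9}$$

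Put $\bar r=\max(r,d)$. The kernel of $X(y,r)$ is proportional to $r\psi_r*P_d$. Its $L^2$ norm is at most $C(r/\bar r)^3$, and its supremum is at most $C(r/\bar r)^3/\bar r$. The same bounds hold for $d\,\nabla X$. For $s\le d\le R$, the spectrum of $\xi$ gives

$$\mathbb E\int_{r<s}X^2d\nu\le CA\frac{s^4}{d^6},\qquad \mathbb E\int_{r>R}X^2d\nu\le\frac{CA}{R^2}, \tag{10}$$

and likewise for $d\,\nabla X$. The part of $\operatorname{supp}F$ with $1<r<d^{10}$ has $\nu$-measure at most $CLN$. In that range, $|X|$ or $d|\nabla X|$ exceeds $L$ with probability at most $Ce^{-L^2/C}$. Hence, for every $m$ and every translate $X_t$,

$$\int_{\operatorname{supp}F}\big(X_t^2+d^2|\nabla X_t|^2\big)d\nu\le CL^3N+\mathcal R_0,\qquad \mathbb E\mathcal R_0\le CAd^{-6}. \tag{11}$$

The remainder $\mathcal R_0$ collects the two tails and the large values. It depends on neither $m$ nor $t$.

We first bound the ground state energy from above with a trial state. Take $R=d^{1+\beta'}$ with $\beta'>\beta$, and divide the torus into cells of side $R$. In each cell choose two regions of side $R/10$, at distance at least $R/10$ from each other and from the cell boundary. Let $w(x)$ be the value of $2(p,\xi)$ for a unit dipole $e$ at $x$. Place a dipole $e$ at the maximum of $w$ in the first region, and a dipole $-e$ at its minimum in the second.

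For $r<R/100$ the dipoles contribute to $F$ on disjoint sets, and each costs $K\ln R+O(1)$. The four charges in a cell have the form $\partial_i\partial_j\mathcal M_{ij}$, where $\mathcal M$ is spread over the parallelogram they span and has mass at most $CR$. The scales $r>R/100$ therefore cost at most $C\|\mathcal M*g\|^2$, where $\mathcal M$ is summed over cells and $\hat g=(1+R^2q^2)^{-2}$. Since $|\mathcal M*g|\le C/R$, this is $O(1)$ per cell.

To find the gain, put $v=c^2K^2/4$. For $d\le|x-x'|\le R$, the spectrum of $\xi$ gives

$$\mathbb E[w(x)-w(x')]^2=2v\ln(|x-x'|/d)+O(1).$$

We use the usual comparison with a branching random walk [15]. Fix a large integer $B$. In lattice coordinates, consider the sites $x_0+\lceil C'd\rceil\sum_{i=1}^j(2B)^ia_i$, where $a_i\in\{0,\dots,B-1\}^2$ and $j=\ln(R/d)/\ln2B-O(1)$. If $C'$ is large, two sites whose highest differing digit is $i$ have increment variance at least $2iv\ln2B$. This is the increment variance of a Gaussian branching walk with $B^2$ children per vertex and step variance $v\ln2B$.

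Following the best child at each step of that walk gives the mean value $j\sqrt{v\ln2B}\cdot2\sqrt{\ln B}\,[1-o_B(1)]$. By the Sudakov–Fernique inequality, a Gaussian field with the covariance of $w$ therefore has expected maximum at least $[cK-o(1)]\ln(R/d)$.

To return to Poisson donors, replace the maximum by $f=L^{-1/2}\ln\sum_xe^{\sqrt L\,w(x)}$, with error $O(\sqrt L)$. Interpolate between the two fields by adding Poisson noise of density $sn_D$ to Gaussian noise carrying the remaining covariance. Then $d\,\mathbb Ef/ds$ is the expected third-order Taylor remainder for adding a donor at $y$, integrated against $n_Dd^2y$. That donor changes $w(x)$ by $k_x(y)$, with $|k_x(y)|\le C/(d+|x-y|)$. Hence

$$|d\,\mathbb Ef/ds|\le CL\sup_x\int|k_x|^3\le CL/d.$$

The same reasoning applies to $-w$. The mean energy per cell is thus at most $2KL[1+\beta'-c\beta'+o(1)]$, which is negative. Letting $\beta'$ decrease to $\beta$, we obtain

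$$\mathbb E\min H\le-Ad^{-\gamma-o(1)}. \tag{12}$$

We now turn to the main step, which is to show that no arrangement does better. We prove that for every small $\varepsilon$, every large $d$ and **all** $m$,

$$H(m)\ge\frac\varepsilon4\|p\|^2+\frac{E_c}2N-\frac2\varepsilon\mathcal R,\qquad \mathbb E\mathcal R\le Ad^{-\gamma+C\varepsilon}, \tag{13}$$

where $\mathcal R$ depends only on the donors. The idea is to remove the disorder near exceptional sites and near concentrations of energy. What remains couples to a hierarchy of dipoles, each of which costs more than it gains.

The parameters are chosen in the order $\varepsilon,M,\delta,d$. Here $1/\varepsilon$ is an integer, $M$ is large, and $\delta=\varepsilon/k_0$ for a large integer $k_0$. Define

$$r_k=d^{k\delta},\quad I_k=(r_k,r_{k+1}],\quad k_d=1/\delta,\quad J=\lfloor(1+\beta)/\delta\rfloor,\quad R=r_J.$$

*First, we identify the exceptional sites.* Take a maximal $d^{1-\delta}$-separated set of grid points. For each grid point $z$, define

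$$\Gamma(z)=\{(y,r):r\le R,\ |y-z|\le40\bar r\},\qquad S(z)^2=\int_{\Gamma(z)}(\bar r/r)^2X^2d\nu.$$

The kernel bounds give $\mathbb ES^2\le CL$. The norm $S$ is a supremum of donor sums over a countable dense set of unit test functions. These sums have $b\le C/d$ and

$$V\le C\sup_qe^{-2d|q|}\int(\bar r/r)^2\hat\psi(rq)^2\,dr/r\le C.$$

By Eq. (9), there is a constant $C_1$, independent of $\varepsilon$ and $\delta$, such that $\mathbb E[S^2;S^2>C_1L]\le d^{-10}$.

Let $U_k(x)=2\int_{r\in I_k}\Phi(y-x,r)X\,d\nu$. We call $z$ *good* if $S(z)^2\le C_1L$ and

$$\sum_{k=k_d}^j|U_k(z)|\le(1-3\varepsilon)K(j+1)\delta L\qquad(k_d\le j<J), \tag{14}$$

and *bad* otherwise.

To estimate how often Eq. (14) fails, put $t=(j+1)\delta-1\le\beta$. Up to a factor $1+\varepsilon$, the sum is a maximum of $\sum_ke_k\cdot U_k$ over a finite set of sequences of unit vectors, and this set is independent of $d$. In Fourier space $U_k=2\chi_k\nabla\Delta^{-1}\xi$, where $\chi_k(q)=\int_{I_k}\hat\psi(rq)^2dr/r$. Since $\sum_k\chi_k\le1$,

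$$\Big(\sum_k\chi_k\,e_k\cdot q\Big)^2\le\sum_k\chi_k\,(e_k\cdot q)^2.$$

Each sequence thus has variance at most $vtL$, and its kernel is bounded by $C/d$. Bernstein's bound shows that the failure probability is at most $d^{-\alpha+o(1)}$, where

$$\alpha=\min_{0<t\le\beta}(1-4\varepsilon)^2\,\frac{2(1+t)^2}{c^2t}=2\beta(1-4\varepsilon)^2.$$

Here we used $\beta\le1$ and $1+\beta=c\beta$. Now define

$$\mathcal R=\sum_{z\ \rm bad}S(z)^2+\int_{r\le r_{k_0}}X^2d\nu+\int_{r>R}X^2d\nu.$$

There are at most $CAd^{-2+2\delta}$ grid points. Together with Eq. (10), this gives the bound on $\mathbb E\mathcal R$ in Eq. (13).

*Second, we remove the crowded regions.* For a region $B$, let $\mathcal E(B)=\sum_{x\in B}|m_x|+\int_Bp^2$. For each defect site $x$, let $t_x$ be the infimum of the radii at which the closed disc about $x$ has $\mathcal E>ML$. Select disjoint discs of these radii greedily, in increasing order of $t_x$. Their centers form a set $Z_1$ with

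$$|Z_1|\le(N+\|p\|^2)/(ML),\qquad \operatorname{dist}(x,Z_1)\le2t_x.$$

Let $Z$ consist of the bad grid points, together with a nearest grid point for each member of $Z_1$. Put

$$\Omega=\{r_{k_0}<r\le R\}\setminus\bigcup_{z\in Z}\Gamma(z).$$

Then $\int_{\Omega^c}X^2d\nu\le C_1L|Z_1|+\mathcal R$. Outside $\Omega$ we use $2FX\le\frac\varepsilon2F^2+\frac2\varepsilon X^2$. Choosing $M$ so that $2C_1/(\varepsilon M)\le\min(\varepsilon,E_c)/4$, we obtain

$$H\ge\mathcal I+\frac\varepsilon4\|p\|^2+\frac{3E_c}4N-\frac2\varepsilon\mathcal R,\qquad \mathcal I=(1-\varepsilon)\int F^2d\nu-2\int_\Omega FX\,d\nu. \tag{15}$$

It remains to prove that $\mathcal I\ge-o(1)N$.

*Third, we organize the remaining defects into dipoles.* For $k_0\le k\le J+1$, link two defect sites if their distance is at most $\lambda_k=r_kd^{-\delta/2}$. Call the connected components *clusters* of level $k$. Clusters of successive levels are nested. A cluster is *live* if all its sites are farther than $37\bar r_k$ from $Z$. Subclusters of a live cluster are then live.

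If a defect site $x$ is this far from $Z$, the disc of radius $17\bar r_k$ about it has $\mathcal E\le ML$. Its cluster consequently has at most $ML$ sites and diameter at most $ML\lambda_k\ll r_k$. It follows that any level-$k$ cluster contributing to $F$ at a point of $\Omega$ with $r\in I_k$ is live.

Within a live cluster, every component formed with the shorter link length $L^2$ is neutral. To see this, take a smooth $f$ that equals 1 on the cores of the component and vanishes beyond distance $L^2/2$ from it. We can arrange that $\|\Delta f\|^2\le CM/L^3$. The charge is an integer of magnitude

$$|(p,\Delta f)|\le\sqrt{ML}\,\|\Delta f\|\le CM/L<1,$$

so it vanishes.

Each live cluster $Q$ is therefore neutral and has a dipole moment $D_Q=\sum_{x\in Q}m_xx\in\mathbb L$. Call $Q$ *polar* if $D_Q\ne0$, in which case $|D_Q|\ge1$. Its $N_Q=\sum_{x\in Q}|m_x|$ unit charges can be paired at distances at most $ML^3$. Fix a site $x_Q\in Q$. Taylor expansion of Eq. (7) shows that, for $r\in I_k$, the contribution of $Q$ to $F$ is

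$$D_Q\cdot\Phi(y-x_Q,r)+O\big(N_QM^2L^4\lambda_k/r\big), \tag{16}$$

with the error supported in $|y-x_Q|\le3r$.

We also need the following bound:

$$\text{a live cluster contains at most }CM/\varepsilon\text{ polar clusters of level }k_0. \tag{17}$$

The $\lambda_{k_0}/2$-neighborhoods of level-$k_0$ clusters are disjoint. It therefore suffices to show that the neighborhood of a polar one has $\mathcal E\ge\varepsilon L/C$.

Suppose that such a cluster has $j$ sites, and let $l_a$ be the edge lengths of its minimal spanning tree. Consider the scales $t=100^iL^2\le\lambda_{k_0}/100$, of which there are at least $\varepsilon L/20$. For each edge, the sum of $\min(l_a/t,t/l_a)$ over these scales is less than 3. Hence all but $30j$ of the scales satisfy

$$\sum_a\min(l_a/t,t/l_a)\le1/10.$$

At such a scale the cluster splits into groups of diameter at most $t/10$, separated by at least $10t$. The groups are neutral because $t\ge L^2$, and one of them has a dipole moment $D\ne0$.

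Take $x_0$ in that group. Let $f$ equal $(x-x_0)\cdot D/|D|$ for $|x-x_0|\le t$, and cut it off smoothly at $2t$. Then $(p,\Delta f)=|D|\ge1$ and $\|\Delta f\|\le C$. Thus $\int p^2\ge1/C$ on the annulus $t\le|x-x_0|\le2t$. Points of this annulus lie between $0.9t$ and $2t$ from the cluster, so annuli from different scales are disjoint. We conclude that

$$\mathcal E\ge j+(\varepsilon L/20-30j)_+/C\ge\varepsilon L/C,$$

which proves (17).

*Fourth, we compare cost and gain for each cluster.* For a live cluster $Q$ of level $k<J$, define

$$T_Q=\{r\in I_k,\ |y-x_Q|\le r\},\qquad V_Q=2\int_{T_Q\cap\Omega}\Phi(y-x_Q,r)X\,d\nu.$$

The grid point nearest to $x_Q$ is good. The Cauchy–Schwarz inequality and the bound on $S$ therefore give

$$|V_Q|\le C\sqrt\delta\,L\quad\text{for all }k,\qquad |V_Q|\le C(r_{k+1}/d)\sqrt L\quad\text{for }k<k_d. \tag{18}$$

Call a polar live cluster of level $k$ *clean* if its ancestor at level $k+2$ is live and contains no other polar cluster of level $k$. Since $\lambda_{k+2}\gg r_{k+1}$, every cluster contributing to $F$ on the tube $T_Q$ of a clean $Q$ lies in that ancestor. In particular, the tubes of clean clusters are disjoint. If also $k\ge k_d$, then $T_Q\subset\Omega$, so that $V_Q=U_k(x_Q)$.

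Let $G=(D_Q/|D_Q|)\cdot\Phi(y-x_Q,r)$ on each clean tube, and let $G=0$ elsewhere. In $\mathcal I$, use $F^2\ge2FG-G^2$ and insert Eq. (16). On the support of each error term, the $L^2(\nu)$ norms of $X$ and $G$ are at most $C\sqrt L$. The errors therefore total at most $CJM^2L^{9/2}d^{-\delta/2}N=o(1)N$. Since $|D_Q|\le ML^3N_Q$, Eq. (18) shows that the gains at levels $k\le k_d-2$ also total $o(1)N$. Using Eq. (8) and $2|D_Q|-1\ge|D_Q|$, we find

$$\mathcal I\ge\sum_{k=k_0}^{J-1}\ \sum_{Q\ {\rm live,\ level}\ k}|D_Q|\,a_Q-o(1)N, \tag{19}$$

where

$$a_Q=(1-\varepsilon)K\delta L\,\mathbf 1_{Q\ \rm clean}-|V_Q|\,\mathbf 1_{k\ge k_d-1}.$$

*Finally, we sum along the hierarchy.* The moment of a live cluster is the sum of the moments of its children $Q'$, so $|D_Q|\le\sum_{Q'}|D_{Q'}|$. Start a chain of weight $|D_Q|$ at each polar live cluster of level $k_0$. At each live parent $Q$, continue the fraction $|D_Q|/\sum_{Q'}|D_{Q'}|$ of every incoming chain, and stop the rest. The total weight through each live $Q$ is then $|D_Q|$. The sum in Eq. (19) thus becomes a positive combination of sums $\sum_ka_{Q_k}$ along chains $Q_{k_0}\subset\dots\subset Q_j$ of polar live clusters.

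A chain with $j<k_d-1$ has no negative term. For a longer chain, suppose that $k\le j-2$ and $Q_k$ is not clean. Then $Q_{k+2}$ contains more polar clusters of level $k_0$ than $Q_k$ does. By (17), the chain has at most $M_1=2+CM/\varepsilon$ members that are not clean. This number is independent of $\delta$.

Let $z$ be the grid point nearest to $x_{Q_{k_0}}$, which is good. For $k\ge k_d$ we have $|x_{Q_k}-z|\le CMLd^{-\delta/2}r_k$. The bound on $S(z)$ then gives $U_k(x_{Q_k})=U_k(z)+o(1)$. Apply Eq. (14) to the clean members with $k\ge k_d$, and Eq. (18) to the other members. Since $k_0\delta=\varepsilon$ and $(j+1)\delta\ge1$,

$$\begin{aligned}\sum_ka_{Q_k}&\ge KL\Big\{(1-\varepsilon)\big[(j+1)\delta-\varepsilon-M_1\delta\big]-(1-3\varepsilon)(j+1)\delta\Big\}-CM_1\sqrt\delta\,L-o(L)\\&\ge L\big[K(\varepsilon-M_1\delta)-CM_1\sqrt\delta-o(1)\big].\end{aligned}$$

This is positive once $\delta$ is small and $d$ is large. Hence $\mathcal I\ge-o(1)N$, uniformly in $m$ and in the donor positions, and Eq. (13) is proved.

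We can now deduce Theorem 1. A ground state has $H\le H(0)=0$, so Eq. (13) gives

$$-\mathbb EH,\quad\mathbb EN,\quad\mathbb E\|p\|^2\ \le\ Ad^{-\gamma+o(1)}. \tag{20}$$

Conversely, $F^2-2FX\ge-X^2$, so Eq. (11) gives $-H\le CL^3N+\mathcal R_0$. Combining this with Eq. (12) and $\gamma\le4$, we obtain Eq. (3).

For the threshold field, note that $|\nabla W(t)|=2|\int F\,\nabla X_t\,d\nu|$. By Eq. (11),

$$\max_t|\nabla W|\le2\|p\|\,d^{-1}(CL^3N+\mathcal R_0)^{1/2}.$$

The Cauchy–Schwarz inequality and Eq. (20) give the upper bound in Eq. (4).

The lower bound rests on the identity $P_u*P_d=P_{d+u}$. Averaging over shifts with the weight $P_u$ is the same as moving the donors farther away by $u$. Choose $d+u=d^{1+\varepsilon}$. Then $\int P_uW\,d^2t$ is at least the ground state energy at setback $d^{1+\varepsilon}$. Applying Eq. (3) at both setbacks, we find

$$\mathbb E\int P_u(t)\,[W(t)-W(0)]\,d^2t\ge Ad^{-\gamma-o(1)}.$$

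Shifts with $|t|>d^{10}$ have total weight at most $d^{-8}$. They contribute at most $CAd^{-8}$, because $|W(t)-W(0)|\le4\|p\|\|\xi\|$. The remaining shifts contribute at most $CuL\,\mathbb E\max|\nabla W|$. Hence $\mathbb EE_{\rm th}\ge d^{-\gamma-1-\varepsilon-o(1)}$ for every $\varepsilon>0$, which completes Eq. (4).

For the orientation, the identity $p=\int\psi_r*\psi_r*p\,dr/r$ gives $\|\nabla p\|_1\le C\int|F|\,d\nu$. Split this integral at $r=1$ and $r=d^{10}$. Using Eq. (7) in the first range and the Cauchy–Schwarz inequality in the other two, we get

$$\|\nabla p\|_1\le C\big(N+\|p\|\sqrt{LN}+\|p\|\sqrt A\,d^{-10}\big).$$

Its mean is at most $Ad^{-\gamma+o(1)}$. Equation (5) follows, because $1-g_6(r)\le6\omega|r|\,\mathbb E\|\nabla p\|_1/A$.

For any 1-Lipschitz function $f$ we also have $\sum_xm_xf(x)\le\|\nabla p\|_1+N/4$. By Kantorovich duality, the right side bounds the total length of the shortest pairing of opposite charges. This completes the proof of Theorem 1.

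It remains to prove Theorem 2, which needs only the stability of the ground state against one local move. Let $\Delta_{\mathbb L}f(x)=\sum_{|e|=1}[f(x+e)-f(x)]$ be the lattice Laplacian. Let $\phi$ be the decaying planar solution of $\Delta\phi=(\Delta_{\mathbb L}\delta_0)*\varrho$. Sixfold symmetry gives $\phi=O(|x|^{-6})$. Write $\phi_x$ for its periodized translate. Adding $\pm\Delta_{\mathbb L}\delta_x$ to a ground state cannot lower $H$, so

$$|(p-\xi,\phi_x)|\le C\quad\text{for every site }x, \tag{21}$$

whatever the donor positions.

Write $m=\Delta_{\mathbb L}a$, with $a$ real and of mean zero, so that $p=\sum_xa_x\phi_x$. The planar overlap kernel $(\phi,\phi(\cdot-x))$ is summable over the lattice. Its Fourier symbol is strictly positive, because $\hat\phi>0$ throughout the first Brillouin zone. By Wiener's lemma it has a summable convolution inverse $T$. Equation (21) therefore gives $a=a'+a''$, where $|a'|\le C$ and $a''=T*(\xi,\phi_\cdot)$.

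Let $f(x)=f_0[\ln(|x|/h)/\ln D_0]$, where $f_0$ is a smooth step from 1 at argument 0 to 0 at argument 1. Taylor expansion gives $\Delta_{\mathbb L}f=\frac32\Delta f+O(\nabla^4f)$, and hence $\sum_x|\Delta_{\mathbb L}f|\le C/\ln D_0$. On the event in Theorem 2,

$$1\le\Big|\sum_xm_xf(x)\Big|\le\frac C{\ln D_0}+\Big|\sum_xa''_x\,\Delta_{\mathbb L}f(x)\Big|.$$

Fix $D_0$ so that the first term is at most $1/2$. The last sum is a donor sum whose kernel $k$ is proportional to $(\Delta_{\mathbb L}f)*T*\phi*P_d$. Letting $\Delta_{\mathbb L}$ act on $f$ gives $\|k\|_1\le C$ and $\|k\|_\infty\le C/h^2$. Letting it act on $P_d$ gives $\|k\|_\infty\le Ch^2/d^4$. The variance is at most $C\|k\|_\infty$, so Bernstein's bound yields Eq. (6).

This result bears on the instability proposed in Ref. [4], in which a single disclination gains an energy proportional to $A$ from uncorrelated dislocations. Such a background has an elastic energy per area that diverges as $\ln A$. A ground state instead has $\|p-\xi\|\le\|\xi\|$ and obeys Eq. (21). By Eq. (6), unscreened disclinations with large defect-free surroundings stay rare at every $d\ge1$, whatever the dislocation density. Theorem 2 does not address disclinations dressed by a cloud of dislocations, which are the subject of the later argument in Ref. [5].

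To summarize, we have found the leading exponents of the defect energy, the defect density and the pinning force in the elastic model of the remotely doped electron solid. For $n_D=n$, the defects are spaced by about $d^{1.19}$, bond orientations stay aligned at least out to about $d^{2.38}$, and the threshold field falls as about $d^{-3.38}$. These laws are asymptotic, and do not conflict with an approximately exponential decrease at the small setbacks simulated in Refs. [4,5].

The proofs concern linear elasticity, and the threshold is that of a lattice carrying its defects with it. The neglected anharmonic and compressional energies are formally of order $d^{-3}$ per area, below the defect energy. This suggests, but does not prove, that the exponents hold for point electrons. We have not determined the decay of $g_6$ beyond the range of Eq. (5), or whether the crossover near $d=1.15a_0$ is a phase transition.
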